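\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Short proofs for aggregation equilibria]{Short proofs of radial symmetry, uniqueness and fractal behavior of aggregation equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main results of Carrillo and Shu on local minimizers of interaction energies in the infinite Wasserstein distance. For linearly convex energies, radial symmetry follows from a triangle inequality, and uniqueness from a minimum principle on a line. For their hierarchical potentials, fractal-like behavior follows by rescaling one test function at a Lebesgue density point. This last argument also shows that the local minimizers are singular measures.
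\end{abstract}

\maketitle

\noindent{\footnotesize Keywords: interaction energy, local minimizers, linear interpolation convexity, radial symmetry, singular measures}

\section{Introduction}

Swarms, cell aggregates and self-assembling particles are often modeled by agents which repel at short range and attract at long range. In the continuum description, their distribution $\rho$ solves the aggregation equation $\partial_t\rho=\nabla\cdot(\rho\nabla V)$, where $V=W*\rho$ and $W$ is the interaction potential. This is the gradient flow of the energy
\begin{equation}\label{energy}
E[\rho]=\frac12\int_\Rd\int_\Rd W(\bx-\by)\rd\rho(\by)\rd\rho(\bx),
\end{equation}
and the natural candidates for stable equilibria are the local minimizers of $E$ in the infinite Wasserstein distance $d_\infty$.

The Euler--Lagrange conditions for these minimizers, and lower bounds on the dimension of their support, were obtained in \cite{BCLR}. Mild repulsion was shown to force a discrete support in \cite{CFP}. Convexity of $E$ along linear interpolations (LIC) was used to prove uniqueness of global minimizers in \cite{Lopes}, and to identify them in \cite{MRS,DLM,FM}, among other works.

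Carrillo and Shu \cite{CS} showed that linear convexity, or its failure at small scales, also governs the \emph{local} minimizers. Their main result has two parts. Under LIC, local minimizers are radially symmetric, and they are unique if moreover $\Delta^2W<0$ away from the origin, $\Delta W>0$ far away and $V\in C^1$ \cite[Theorems 3.1 and 4.1]{CS}. If instead $E$ is concave in some direction at every small scale, the superlevel sets of local minimizers have empty interior, and for an explicit family of potentials the support also has no isolated points \cite[Theorem 7.1 and Corollary 8.4]{CS}. Later works build on the original arguments, see \cite[Proposition 2.5]{CS2D} and \cite[Section 2]{Shu}. Our goal is to prove these four statements in full by simpler means.

Sections 3 and 4 treat the convex case. The symmetry of local minimizers already has a short proof in \cite{CS}, by averaging $\rho$ with a small rotation of itself, see also \cite[Corollary A.3]{DLM}. For steady states, however, that proof needs three lemmas bounding $E$ from below in Fourier variables, and a stronger convexity assumption. We replace them by the triangle inequality for the norm $\sqrt E$, which handles both cases and all $d\ge2$ together, see Theorem \ref{thm_sym}. For uniqueness, \cite{CS} classifies the sign patterns of $\Delta V$ in the gaps of the support, treats annular, central and exterior gaps separately, and concludes by mollifying a global minimizer. We observe that $\Delta V$ cannot stay negative near an end of a gap. The minimum principle then gives $\Delta V>0$ in every gap, and Theorem \ref{thm_uniq} follows. The existence of a global minimizer is not needed as an input.

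Sections 5 and 6 treat the concave case. Perturbing $\rho$ in two opposite directions cancels the first variation, so Theorem \ref{thm_conc} needs no Euler--Lagrange condition. For the explicit potentials, the quantitative Fourier localization of \cite[Lemma 7.3]{CS} is replaced by scaling and dominated convergence. The resulting test functions fit inside any set of positive measure. Hence Theorem \ref{thm_frac} gives more than \cite[Corollary 8.4]{CS}: local minimizers have no absolutely continuous part.

No result of \cite{CS} is used in the proofs. Apart from elementary analysis, we need only the Lebesgue density theorem and the Fourier transform of the Riesz kernels. Ideas taken from earlier work are credited where they occur. We do not revisit the general criterion \cite[Lemma 7.3]{CS}, the further results on steady states and power laws in \cite[Theorem 4.5, Sections 5 and 6]{CS}, or the example in \cite[Section 9]{CS}.

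\section{Preliminaries \& Variations of the energy}

Throughout, we assume that
\begin{equation}\label{H}
W\colon\Rd\to(-\infty,\infty]\text{ is even, locally integrable, lower semicontinuous and bounded below.}\tag{\textbf{H}}
\end{equation}
Adding a constant, we may take $W\ge0$. Formula \eqref{energy} also defines $E[\mu]$ for signed measures with $E[|\mu|]<\infty$. If $E[\rho+|\mu|]<\infty$, then
\begin{equation}\label{expand}
E[\rho+t\mu]=E[\rho]+t\int_\Rd V\rd\mu+t^2E[\mu],\qquad V=W*\rho .
\end{equation}

For positive measures of equal mass, $d_\infty$ is the infimum, over all transport plans, of the largest displacement. A probability measure $\rho$ is a \emph{$d_\infty$-local minimizer} if $E[\rho]<\infty$ and there is $r_0>0$ such that $E[\sigma]\ge E[\rho]$ whenever $d_\infty(\rho,\sigma)\le r_0$. We reserve the letter $r_0$ for this radius. When $\rho$ has compact support, finiteness of $E[\rho]$ is automatic, by comparison with a mollification of $\rho$. If $V\in C^1$, we call $\rho$ a \emph{steady state} when $\nabla V=0$ on $\supp\rho$. As in the proofs of \cite{CS}, continuity of $\nabla W*\rho$ or of $\nabla^2W*\rho$ means that $V\in C^1(\Rd)$ or $V\in C^2(\Rd)$, respectively; see also Remark \ref{rem_Hs}.

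Let $\PP_*$ be the set of probability measures with finite second moment, finite energy and center of mass $0$. The energy is \emph{LIC} if $t\mapsto E[(1-t)\sigma_0+t\sigma_1]$ is strictly convex on $[0,1]$ for all distinct $\sigma_0,\sigma_1\in\PP_*$. In that case $\PP_*$ is convex, so the multiples of the differences $\sigma_1-\sigma_0$ form a vector space. By \eqref{expand}, the quadratic form $E$ is positive definite on this space. Thus
\[
\|\mu\|:=\sqrt{E[\mu]}
\]
is a norm on it, induced by an inner product.

We need two standard necessary conditions, and include their proofs. The first is a form of \cite[Proposition 1]{BCLR}. The second goes back to Bj\"orck \cite{Bj} for global minimizers; for local ones see \cite[Lemma 2.4]{CFP} and \cite{Vl}.

\begin{lemma}\label{lem_first}
If $\rho$ is a $d_\infty$-local minimizer and $V$ is finite and continuous, then every $\bx\in\supp\rho$ is a local minimum point of $V$.
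\end{lemma}

\begin{proof}
Let $|\by|\le r_0$, let $\nu$ be the restriction of $\rho$ to $B(\bx;\epsilon)$, and let $\nu'$ be its translate by $\by$. For $0<t<1$, the measure $\rho+t(\nu'-\nu)$ is within distance $r_0$ of $\rho$. Formula \eqref{expand} applies, since $E[\nu']=E[\nu]$ and $\int V\rd\nu'$ are finite. Letting $t\to0$ gives $\int(V(\bz+\by)-V(\bz))\rd\nu(\bz)\ge0$. Dividing by the mass of $\nu$ and letting $\epsilon\to0$, we get $V(\bx+\by)\ge V(\bx)$.
\end{proof}

\begin{lemma}\label{lem_second}
Let $\rho$ be a $d_\infty$-local minimizer, and let $\mu$ be a signed measure of total mass zero with $|\mu|\le C\rho$. If $d_\infty(\rho,\rho\pm t\mu)\le r_0$ for all small $t>0$, then $E[\mu]\ge0$. This applies in particular when $\diam(\supp\mu)\le r_0$.
\end{lemma}

\begin{proof}
By \eqref{expand}, $2t^2E[\mu]=E[\rho+t\mu]+E[\rho-t\mu]-2E[\rho]\ge0$. For the last statement, $\rho\pm t\mu$ is obtained from $\rho$ by moving $t\mu_\mp$ onto $t\mu_\pm$ and leaving the rest in place.
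\end{proof}

\section{Radial symmetry by the triangle inequality}

\begin{theorem}\label{thm_sym}
Let $d\ge2$, let $W$ be radial and satisfy \eqref{H}, and let $E$ be LIC. Let $\rho$ be a compactly supported probability measure with center of mass $0$. Suppose that either
\begin{itemize}
\item[(a)] $\rho$ is a $d_\infty$-local minimizer, or
\item[(b)] $V\in C^2(\Rd)$, and $\nabla V=0$ and $\nabla^2V\ge0$ on $\supp\rho$.
\end{itemize}
Then $\rho$ is radially symmetric.
\end{theorem}

\begin{proof}
Fix a skew-symmetric matrix $A$, and let $\rho_\theta$ be the image of $\rho$ under the rotation $R_\theta=e^{\theta A}$. All the $\rho_\theta$ lie in $\PP_*$ and have the same energy. The parallelogram law and \eqref{expand} therefore give the two identities
\[
\|\rho_\theta-\rho\|^2=4\Big(E[\rho]-E\Big[\frac{\rho+\rho_\theta}{2}\Big]\Big)=\int_\Rd\big(V(\bx)-V(R_\theta\bx)\big)\rd\rho(\bx).
\]
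We have $|R_\theta\bx-\bx|\le C|\theta|$ on $\supp\rho$. In case (a), the middle expression is thus nonpositive for small $\theta$. In case (b), the last integrand is at most $o(\theta^2)$ uniformly on $\supp\rho$, by Taylor's formula. In both cases $\|\rho_\theta-\rho\|=o(|\theta|)$ as $\theta\to0$. Since rotations preserve the norm, for every fixed $\theta$ we get
\[
\|\rho_\theta-\rho\|\le\sum_{k=1}^n\|\rho_{k\theta/n}-\rho_{(k-1)\theta/n}\|=n\|\rho_{\theta/n}-\rho\|\longrightarrow0\qquad\text{as }n\to\infty .
\]
Hence $\rho$ is invariant under every $e^{\theta A}$, that is, under $SO(d)$. This group acts transitively on spheres, so $\rho$ is radial.
\end{proof}

\begin{remark}
In \cite{CS}, case (b) is proved under the stronger Fourier condition FLIC, which bounds $E[\mu]$ below by a positive multiple of $\int|\hat\mu|^2$ over each annulus. We used only that $E$ is positive definite on the span of the $\rho_\theta-\rho$, where all mutual energies are finite because $V$ is continuous. This is immediate from FLIC.
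\end{remark}

\section{From radial symmetry to uniqueness}

\begin{theorem}\label{thm_uniq}
Let $d\ge1$, let $W\in C^4(\Rd\setminus\{0\})$ be radial and satisfy \eqref{H}, and let $E$ be LIC. Assume that
\[
\Delta^2W(\bx)<0\quad\text{for all }\bx\ne0,\qquad \Delta W(\bx)>0\quad\text{for all large }|\bx| .
\]
Let $\rho$ be a compactly supported $d_\infty$-local minimizer with center of mass $0$ and $V\in C^1(\Rd)$. Then $\rho$ is the unique global minimizer of $E$ among probability measures with finite second moment and center of mass $0$.
\end{theorem}

\begin{proof}
If $d\ge2$, then $\rho$ and $V$ are radial by Theorem \ref{thm_sym}. In every dimension, we can therefore work on the line through a unit vector $\be$. Put
\[
S=\{t\in\R:t\be\in\supp\rho\},\qquad v(t)=V(t\be),\qquad w(t)=|t|^{d-1}v'(t),
\]
and $g(t)=(\Delta V)(t\be)$ for $t\notin S$. By Lemma \ref{lem_first}, $v$ has a local minimum at each point of the nonempty compact set $S$. In particular, the continuous function $w$ vanishes on $S$. Outside $S$, the formula for the radial Laplacian reads
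\begin{equation}\label{flux}
w'(t)=|t|^{d-1}g(t).
\end{equation}
Moreover, $g(t)>0$ for large $|t|$. Finally, $g$ has no local minimum, since $\Delta(\Delta V)=\Delta^2W*\rho<0$ outside $\supp\rho$.

\medskip
{\bf STEP 1}: $g>0$ on every component $(a,b)$ of $\R\setminus S$.

There are points of $(a,b)$ with $g\ge0$ arbitrarily close to each end. This is clear for an infinite end. If $a$ is finite and $g<0$ just to the right of $a$, then \eqref{flux} and $w(a)=0$ give $v'<0$ there, although $a$ is a local minimum point of $v$. The end $b$ is symmetric. So any $t\in(a,b)$ lies between two points $a'<t<b'$ of $(a,b)$ where $g\ge0$. If $g(t)\le0$, then $g$ would attain its minimum over $[a',b']$ in the interior, which is impossible.

\medskip
{\bf STEP 2}: Conclusion.

By \eqref{flux}, $w$ is strictly increasing on every component of $\R\setminus S$. Since $w=0$ on $S$, no component is bounded, and $S$ is an interval or a point. Then $v$ equals a constant $C_0$ on $S$, decreases to the left of $S$ and increases to its right. Thus $V\ge C_0$ on $\Rd$, with equality on $\supp\rho$. For every $\sigma\in\PP_*$ other than $\rho$, \eqref{expand} now gives
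\[
E[\sigma]-E[\rho]=\int_\Rd(V-C_0)\rd\sigma+\|\sigma-\rho\|^2>0 .\qedhere
\]
\end{proof}

The last identity is the classical proof that the Euler--Lagrange conditions are sufficient for a convex energy. The minimum principle for $\Delta V$ also appears in \cite[Theorem 4.5]{CS}, where $\Delta V$ is assumed continuous and nonnegative on the support. Step 1 requires no limit of $\Delta V$ at the support.

\begin{remark}\label{rem_Hs}
The statement in \cite{CS} has an additional hypothesis {\bf(H-s)}: $W$ is continuous with values in $[0,\infty]$, finite away from $0$, and its averages over $B(\bx;r)$ are at most $C_RW(\bx)$ for $|\bx|,r\le R$. We did not use it. Under that hypothesis, it is enough to assume that the distributional gradient of $V$ is continuous. Indeed, then $V=\tilde V$ a.e. for some $\tilde V\in C^1$, and $V\le\tilde V<\infty$ everywhere by lower semicontinuity. By dominated convergence, the averages of $V$ over $B(\bx;r)$ tend to $V(\bx)$ as $r\to0$. They also tend to $\tilde V(\bx)$, so $V=\tilde V$ everywhere.
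\end{remark}

\section{Linear interpolation concavity and superlevel sets}

Following \cite{CS}, $W$ is \emph{linear-interpolation-concave with size $\delta$} if $E[\mu]<0$ for some $\mu\in L^\infty(\Rd)$ with $\int\mu\rd\bx=0$ and $\diam(\supp\mu)\le\delta$. It is \emph{infinitesimal-concave} if this holds for all $\delta>0$. The superlevel sets of $\rho$ are the sets $\{\rho_{\rm ac}\ge\epsilon_0\}$ with $\epsilon_0>0$, where $\rho_{\rm ac}$ is any representative of the density of the absolutely continuous part of $\rho$.

\begin{theorem}\label{thm_conc}
Let $W$ satisfy \eqref{H}, and let $\rho$ be a $d_\infty$-local minimizer. If $W$ is linear-interpolation-concave with size $\delta$, then no superlevel set of $\rho$ contains a ball of radius $\delta$. Consequently, if $W$ is infinitesimal-concave, all superlevel sets of $\rho$ have empty interior.
\end{theorem}

\begin{proof}
Suppose that $\rho_{\rm ac}\ge\epsilon_0$ on a ball of radius $\delta$, which we may take to be $B=B(0;\delta)$. Translate the function $\mu$ of the definition so that $0\in\supp\mu$. Then $\mu=0$ a.e. outside $B$, and $|\mu|\le C\rho$. By Lemma \ref{lem_second}, we reach a contradiction once we show that $d_\infty(\rho,\rho\pm t\mu)\le r_0$ for small $t$.

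Take an integer $N\ge2\delta/r_0$, and let $\nu_k^\pm$ be the image of the measure $\mu_\pm$ under $\bx\mapsto k\bx/N$. In the list
\[
\mu_-=\nu_N^-,\ \dots,\ \nu_1^-,\ \nu_1^+,\ \dots,\ \nu_N^+=\mu_+,
\]
consecutive measures have equal mass and are at distance at most $2\delta/N\le r_0$. All of them have bounded densities vanishing outside $B$, so $t\sum_k(\nu_k^-+\nu_k^+)\le\rho$ for small $t$. Move $t$ times each measure of the list, except the last, onto $t$ times its successor, and leave the rest of $\rho$ in place. This turns $\rho$ into $\rho+t\mu$ with displacements at most $r_0$. Reversing the list gives $\rho-t\mu$.
\end{proof}

The chain is needed only when $\delta>r_0$. It is an elementary substitute for $d_\infty$ estimates near densities that are bounded below, such as those of \cite{BJR}.

\section{Hierarchical potentials and singular local minimizers}

Fix $0<\alpha<d+2$, and put
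\[
s=\alpha-d,\qquad \beta=2-s>0,\qquad \kappa=\frac{2\,\Gamma(\beta/2)}{\pi^{d/2}2^\alpha\Gamma(\alpha/2)},\qquad G(\bx)=e^{-|\bx|^2/2}.
\]
Let $P(\bx)=-\kappa|\bx|^s/s$ if $s\ne0$, and $P(\bx)=-\kappa\ln|\bx|$ if $s=0$. With the convention $\hat f(\xi)=\int f(\bx)e^{-i\bx\cdot\xi}\rd\bx$, the distribution $\hat P$ equals $|\xi|^{-\alpha}$ on $\Rd\setminus\{0\}$, see \cite[Chapter II, Section 3.3]{GS}; the logarithmic case is the limit $s\to0$. Also $\hat G=(2\pi)^{d/2}G$. The potentials constructed in \cite[Section 8]{CS} are
\begin{equation}\label{Wcons}
W(\bx)=P(\bx)+\frac{|\bx|^2}{2}-c_W\sum_{k=1}^\infty\lambda^{sk}G(\lambda^{-k}\bx),\qquad c_W>0,\quad 0<\lambda<1,
\end{equation}
with $W(0)=+\infty$ if $s\le0$. The series converges in $L^1$, because its $k$-th term has integral $C\lambda^{\alpha k}$. Its sum is smooth away from $0$, and continuous on $\Rd$ if $s>0$. The two thresholds of \cite{CS} are
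\[
c(d,\alpha)=(2\pi)^{-d/2}(e/\alpha)^{\alpha/2},\qquad C(d,\alpha)=\kappa\,(e/\beta)^{\beta/2}.
\]

\begin{theorem}\label{thm_frac}
Let $W$ be given by \eqref{Wcons}, with $c(d,\alpha)<c_W<C(d,\alpha)$ and $\lambda$ sufficiently small. Then $W$ satisfies \eqref{H}, is repulsive at short range and attractive at long range, and is infinitesimal-concave. Every compactly supported $d_\infty$-local minimizer $\rho$ is singular with respect to Lebesgue measure, and $\supp\rho$ has no isolated points. In particular, all superlevel sets of $\rho$ have empty interior.
\end{theorem}

\begin{remark}
The range of $c_W$ is nonempty exactly when $\alpha>(d+2)/2$. Indeed, $C(d,\alpha)/c(d,\alpha)=F(\beta/2)/F(\alpha/2)$ with $F(t)=(e/t)^t\Gamma(t)$, and $F$ is strictly decreasing since $\Gamma'(t)/\Gamma(t)<\ln t$.
\end{remark}

The main step is the following lemma. As in \cite{CS}, the test function comes from frequencies at which one Gaussian outweighs $\hat P$. Here it is chosen once and then rescaled.

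\begin{lemma}\label{lem_dens}
Let $c_W>c(d,\alpha)$ and $0<\lambda<1$. For every bounded measurable set $A$ of positive measure, there is $f\in L^\infty(\Rd)$, vanishing outside $A$, with $\int f\rd\bx=0$ and $E[f]<0$.
\end{lemma}

\begin{proof}
Let $U=P-c_WG$, and let $E_U$ be the corresponding energy. The assumption on $c_W$ says that $\hat U(\xi)=|\xi|^{-\alpha}-c_W(2\pi)^{d/2}e^{-|\xi|^2/2}$ is negative at $|\xi|=\sqrt\alpha$. Choose a real, even, nonzero $\hat g\in C_c^\infty$ supported in $\{\xi\ne0:\hat U(\xi)<0\}$. Then $g$ is a real Schwartz function, and
\[
\int_\Rd g\rd\bx=0,\qquad E_U[g]=\frac1{2(2\pi)^d}\int_\Rd\hat U|\hat g|^2\rd\xi<0 .
\]
After a translation, $0$ is a density point of $A$. With $A_j=\lambda^{-j}A$, this means that $\chi_{A_j}\to1$ in $L^1_{\rm loc}$, hence a.e. along a subsequence. For large $j$ in this subsequence, set
\[
g_j=\chi_{A_j}\big(g-m_j\chi_{B(0;1)}\big),\qquad f_j(\bx)=\lambda^{-jd}g_j(\lambda^{-j}\bx),
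\]
where the constant $m_j$ is chosen so that $\int g_j\rd\bx=0$. Then $m_j\to0$, so $g_j\to g$ a.e., and eventually $|g_j|\le|g|+\chi_{B(0;1)}$. Since $U$ is locally integrable and grows at most quadratically, dominated convergence gives $E_U[g_j]\to E_U[g]<0$.

The function $f_j$ is bounded, has integral zero and vanishes outside $A$. Its energy is the energy of $g_j$ for the potential
\[
W(\lambda^j\bx)=\lambda^{sj}U(\bx)+\text{const}+\frac{\lambda^{2j}}2|\bx|^2-c_W\sum_{k\ge1,\ k\ne j}\lambda^{sk}G(\lambda^{j-k}\bx).
\]
The constant contributes $0$, and the quadratic term contributes $-\frac12\lambda^{2j}|\int\bx\,g_j\rd\bx|^2\le0$. The last sum also contributes a nonpositive amount, because $\hat G>0$. Hence $E[f_j]\le\lambda^{sj}E_U[g_j]<0$ for large $j$.
\end{proof}

The next lemma is a condensed version of the computation in \cite[Theorem 8.1]{CS}. We write $W(r)$ for the radial profile.

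\begin{lemma}\label{lem_shape}
Let $c_W<C(d,\alpha)$ and let $\lambda$ be sufficiently small. Then there are $\eta,r_1>0$ such that $W'(r)\le-\eta r^{s-1}$ on $(0,r_1]$. Moreover, $W'$ changes sign exactly once, and $W$ satisfies \eqref{H}.
\end{lemma}

\begin{proof}
With $\psi(t)=t^\beta e^{-t^2/2}$ and $t_k=\lambda^{-k}r$, we have
\[
h(r):=r^{1-s}W'(r)=-\kappa+r^\beta+c_W\sum_{k=1}^\infty\psi(t_k).
\]
Since $\max\psi=(\beta/e)^{\beta/2}$, the number $3\eta:=\kappa-c_W\max\psi$ is positive. Let $r_1=\eta^{1/\beta}$. At most one $t_k$ lies in $[\lambda^{1/2},\lambda^{-1/2})$. As $\psi(t)\le C\min\{t^\beta,t^{-1}\}$, the other terms sum to $O(\lambda^{\beta/2}+\lambda^{1/2})$ as $\lambda\to0$, uniformly in $r$. Thus $h\le-\eta$ on $(0,r_1]$ for small $\lambda$. For $r\ge r_1$, the bound $|t\psi'(t)|\le C/t$ gives
\[
rh'(r)\ge\beta\eta-\frac{C}{r_1}\sum_{k=1}^\infty\lambda^k>0
\]
for small $\lambda$. Since $h(r)\to\infty$ as $r\to\infty$, it changes sign exactly once, and so $W$ is bounded below. If $s\le0$, the bound on $W'$ shows that $W(r)\to+\infty$ as $r\to0$. Hence $W$ is lower semicontinuous in all cases.
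\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frac}]
The statements about $W$ follow from Lemma \ref{lem_shape}, and from Lemma \ref{lem_dens} applied to small balls.

Suppose that $\rho$ is not singular. Then $\rho_{\rm ac}\ge\epsilon_0>0$ on a set $A$ of positive measure and diameter at most $r_0$. The function $f$ of Lemma \ref{lem_dens} satisfies $|f|\le C\rho$ and $E[f]<0$, contradicting Lemma \ref{lem_second}.

For isolated points we follow the idea of \cite[Proposition 8.3]{CS}. An isolated point $\bx_0$ of $\supp\rho$ is an atom, of mass $m>0$ say. Since $E[\rho]<\infty$, we must have $s>0$, so $W$ and $V$ are continuous. The function $V-mW(\cdot-\bx_0)$ is smooth near $\bx_0$. By Lemma \ref{lem_shape} and $s<2$,
\[
V(\bx_0+\by)+V(\bx_0-\by)-2V(\bx_0)\le-\frac{2m\eta}{s}|\by|^s+O(|\by|^2)<0
\]
for all small $\by\ne0$. This contradicts Lemma \ref{lem_first}.
\end{proof}

\begin{remark}
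If $\alpha>d$, which is automatic in Theorem \ref{thm_frac} for $d\le2$, then $K=\supp\rho$ itself has Lebesgue measure zero. Otherwise, apply Lemma \ref{lem_dens} to a set $A\subseteq K$ of positive measure and diameter at most $r_0/2$. For $\epsilon\le r_0/4$, put $\mu_\epsilon=\int_Af(\bx)\rho_{\bx,\epsilon}\rd\bx$, where $\rho_{\bx,\epsilon}$ is the normalized restriction of $\rho$ to $B(\bx;\epsilon)$. By compactness, $\inf_{\bx\in K}\rho(B(\bx;\epsilon))>0$, so $|\mu_\epsilon|\le C_\epsilon\rho$, and Lemma \ref{lem_second} gives $E[\mu_\epsilon]\ge0$. But $W$ is continuous, so $E[\mu_\epsilon]\to E[f]<0$ as $\epsilon\to0$, a contradiction. In particular, for $d=1$ the support is a Cantor set.
\end{remark}

\end{document}
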